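\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}

\begin{document}
\title[Density estimates for diffuse cracks]{Density estimates for Ambrosio-Tortorelli energies and uniform convergence of diffuse cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the phase-field energies used in brittle fracture and image segmentation,
\[
\int_\Omega\Big\{(\eta+v^2)|Eu|^2+\e|\nabla v|^2+\frac{(1-v)^m}{\e}\Big\}dx,\quad 0<\eta\le\e,\quad m\ge1,
\]
where $Eu$ is the gradient or the symmetric gradient of $u$. We prove density estimates that are uniform in $\e$ and $\eta$, in every dimension, and deduce that the sublevel sets of $v$ converge locally in the Hausdorff sense to the limiting crack. For $\e=0$ such estimates are due to De Giorgi-Carriero-Leaci, Conti-Focardi-Iurlano and Chambolle-Conti-Iurlano. For the Allen-Cahn energy they go back to Caffarelli-C\'ordoba.
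\end{abstract}

\maketitle

\section{Introduction}
The Ambrosio-Tortorelli energy was introduced in \cite{AT90,AT92} as an elliptic approximation of the Mumford-Shah functional. Since the work of Bourdin, Francfort and Marigo \cite{BFM} it has also been a standard model for computing brittle fracture. Its simplest form is
\begin{equation}\label{AT}
\int_\Omega\Big\{(\eta+v^2)|\nabla u|^2+\e|\nabla v|^2+\frac{(1-v)^2}{\e}\Big\}dx,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, $u$ is the image or the displacement, and $\eta>0$ is a small residual stiffness. The phase field $v$ equals $1$ in sound material and $0$ in broken material, and a sublevel set $\{v\le t\}$ is read as the crack. The question we answer is whether, for minimizers, these sets do converge to the crack of the limit problem.

We work with the more general energy
\begin{equation}\label{J}
J_\e(u,v,\Omega)=\int_\Omega\Big\{\big(\eta+g(v)\big)q(Eu)+\e|\nabla v|^2+\frac{W(v)}{\e}\Big\}dx
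\end{equation}
for $u:\Omega\to\R^N$ and $v:\Omega\to[0,1]$, under the following assumptions.
\begin{itemize}
\item Either $Eu=\nabla u$, or $N=n$ and $Eu=\frac12(\nabla u+\nabla u^T)$ as in linearized elasticity. The quadratic form $q$ is positive definite on the corresponding space of matrices.
\item $g$ is continuous and nondecreasing, $g(0)=0$, $g(1)=1$, and $g>0$ on $(0,1]$.
\item $W$ is continuous, $W(1)=0$ and $W>0$ on $[0,1)$. Moreover $W(s)/W_0(s)\to1$ as $s\to1$, for some convex $W_0$ with the same three properties.
\end{itemize}
The potentials $(1-v)^m$ and $(1-v^2)^m$ are allowed for all $m\ge1$, and so are wells of infinite order. Constants that depend only on $n,N,q,g,W$ are called universal.

The passage from diffuse to sharp cracks involves three statements.
\begin{itemize}
\item[(1)] The $\Gamma$-convergence of the energies. For $\eta=o(\e)$ and the usual choices of $g$ and $W$, the limit is the Mumford-Shah or Griffith energy
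\begin{equation}\label{sharp}
\int_\Omega q(Eu)\,dx+c_W\Hn(\Sigma_u),\qquad c_W=4\int_0^1\sqrt W,
\end{equation}
where $\Sigma_u$ is the jump set of $u$, see \cite{AT92,Ch,CCr19,CCr21}. For $\eta\sim\e$ the limit has a further term proportional to the opening of the crack \cite{FI}.
\item[(2)] The density estimate $\Hn(\Sigma_u\cap B_r(x))\ge\delta r^{n-1}$, $x\in\overline{\Sigma_u}$, for minimizers of \eqref{sharp}. It was proved by De Giorgi, Carriero and Leaci \cite{DCL} for the gradient. For the symmetric gradient it was proved by Conti, Focardi and Iurlano \cite{CFI} when $n=2$, and by Chambolle, Conti and Iurlano \cite{CCI} for all $n$.
\item[(3)] A density estimate for minimizers of $J_\e$ which is uniform in $\e$. This is not a consequence of (1) and (2). A broken ball of radius $\e$ costs only about $\e^{n-1}$, so convergence of the energies leaves room for a cloud of such balls that becomes dense in $\Omega$.
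\end{itemize}
As far as we know, (3) has not been proved in any dimension $n\ge2$, even for \eqref{AT}. The finer results on \eqref{AT} that we are aware of treat one dimension \cite{FLS}, or show that limits of critical points are critical when the energy, or its phase-field part, is assumed to converge \cite{BMR,BRR}.

For the Allen-Cahn energy, (3) is the theorem of Caffarelli and C\'ordoba \cite{CC}. Dipierro, Farina and Valdinoci \cite{DFV} extended it to degenerate wells under a restriction relating their order to the dimension, and Savin and Zhang \cite{SZ} removed that restriction for minimizers. See also \cite{Zh}, and \cite{CDL} for critical points. The proofs for minimizers push the phase field towards a well by means of a radial barrier. For \eqref{J} this is not enough, because raising $v$ where $u$ has a steep transition has an uncontrolled elastic cost.

We prove (3) for a class that allows lower order terms.

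\begin{definition}
Let $M\ge0$. A pair $(u,v)\in H^1(\Omega,\R^N)\times H^1(\Omega,[0,1])$ is an $M$-minimizer of $J_\e$ in $\Omega$ if
\[
J_\e(u,v,B_r(x))\le J_\e(u',v',B_r(x))+Mr^n
\]
whenever $B_r(x)\subset\Omega$ and $(u',v')$ is a pair of the same class that agrees with $(u,v)$ outside a compact subset of $B_r(x)$.
\end{definition}

Minimizers with prescribed boundary displacement are $0$-minimizers. By truncation, scalar minimizers of \eqref{AT} plus a fidelity term $\int|u-u_0|^2$ are $M$-minimizers with $M=4|B_1|\|u_0\|_\infty^2$. We define $v(x)$ at every point as the lower limit of the averages of $v$ over $B_r(x)$ as $r\to0$.

\begin{theorem}\label{main1}
For each $h\in(0,1)$ there is $\delta>0$, depending only on $h$ and universal constants, with the following property. Let $(u,v)$ be an $M$-minimizer of $J_\e$ in $B_r$, where $0<\eta\le\e\le r\le1$ and $Mr\le\delta$. If $v(0)\le1-h$, then
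\[
J_\e(u,v,B_r)\ge\delta r^{n-1}.
\]
\end{theorem}

\begin{remark}
No bound on $u$ is assumed, and there is no relation between $n$ and the order of the well.
\end{remark}

The proof goes through a decay lemma obtained by compactness, as in \cite{DCL,CFI,CCI}. One replaces $u$ inside a sphere by a displacement $\hat u$ without cracks, which differs from $u$ on a small set $\omega$. In the sharp problem the mismatch on the sphere costs the area of a section of $\omega$. In the diffuse problem the material has to be broken in a whole layer, and two difficulties appear. First, the cost involves a capacity of $\omega$, which is not controlled by its perimeter. We deal with this by taking for $\omega$ a superlevel set of a Riesz potential. Second, the layer must have width about $\e+\sqrt{\eta\e}\,|u-\hat u|$, which varies from point to point and admits no bound of order $\e$.

For the second difficulty we use the idea of Savin and Zhang \cite{SZ}, which has a precursor in \cite{DS}. Their competitor has a long tail that fits in no shell of fixed width. They therefore make the comparison at every radius and add up the results, so that each ring is charged only the energy that the competitor has there. We do the same with a layer of variable width. After integration in the radius, each point is charged in proportion to the width at that point, and only the integral of the width needs to be bounded. We use the device a second time, with a radial barrier for $v$, to reduce to a convex potential.

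Theorem \ref{main1} concerns the total energy. The next result measures the diffuse crack itself. It shows in particular that noticeable damage occurs only within distance $O(\e)$ of almost completely broken material.

\begin{theorem}\label{main2}
For $h,t\in(0,1)$ and $\Lambda\ge1$ there are $\delta,R_0>0$, depending only on these and on universal constants, with the following property. Let $(u,v)$ be an $M$-minimizer of $J_\e$ in $B_r$, where $0<\eta\le\e$, $R_0\e\le r\le1$, $Mr\le\delta$, and
\begin{equation}\label{upper}
J_\e(u,v,B_r)\le\Lambda r^{n-1}.
\end{equation}
If $v(0)\le1-h$, then
\[
\delta\,\e r^{n-1}\le\Big|\{v\le t\}\cap B_r\Big|\le\delta^{-1}\e r^{n-1}.
\]
\end{theorem}

\begin{remark}
Condition \eqref{upper} holds in the interior at all these scales when $\eta\|u\|_\infty^2/\e$ is bounded, see Lemma \ref{lemupper}. It is thus automatic for the scalar problem with bounded data. We do not prove it at all scales for unbounded displacements. Theorems \ref{main1} and \ref{main3} do not assume it.
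\end{remark}

\begin{theorem}\label{main3}
Let $0<\eta_k\le\e_k\to0$, and let $(u_k,v_k)$ be $M$-minimizers of $J_{\e_k}$ in $\Omega$ whose energy densities converge weakly to a Radon measure $\mu$. Set
\[
K=\Big\{x\in\Omega:\ \limsup_{r\to0}r^{1-n}\mu(B_r(x))>0\Big\}.
\]
\begin{itemize}
\item[(a)] For every $t\in(0,1)$ the sets $\{v_k\le t\}$ converge to $K$ locally in the Hausdorff sense. That is, each point of $K$ is a limit of points $x_k\in\{v_k\le t\}$, and each subsequential limit in $\Omega$ of such points lies in $K$. In particular $v_k\to1$ locally uniformly in $\Omega\setminus K$.
\item[(b)] $K$ is closed in $\Omega$ and $\Hn\llcorner K\le C\mu$ with $C$ universal.
\item[(c)] Near each point of $\Omega\setminus K$, the functions $u_k-a_k$ are bounded in $C^{1/2}$ for large $k$, for suitable affine maps with $Ea_k=0$.
\item[(d)] If $(\e_k|\nabla v_k|^2+W(v_k)/\e_k)\,dx$ converges weakly to $c\,\Hn\llcorner\Sigma$ for some Borel set $\Sigma$ and $c>0$, then $K$ is the support of $\Hn\llcorner\Sigma$.
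\end{itemize}
\end{theorem}

\begin{remark}
For global minimizers with $\eta_k=o(\e_k)$ in the settings of \cite{AT92,CCr19,CCr21}, the hypothesis of (d) holds along a subsequence, with $\Sigma$ the jump set of a minimizer of the limit problem. Indeed the total energies converge, while the lower bounds for the elastic and surface parts hold separately on every open set. So $K$ is the limiting crack.
\end{remark}

\begin{remark}
For the model $g=v^2$, $W=1-v$ of \cite{PAMM}, and $M=0$, we even have $v_k\equiv1$ on each compact subset of $\Omega\setminus K$ for large $k$, see Lemma \ref{AT1}.
\end{remark}

\section{Proof of Theorem \ref{main1}}
The proof has seven steps. We fix a level $t\in(0,1)$. The value $t=1/2$ suffices for Theorem \ref{main1}, and the other values are used in Section \ref{sec3}. The letters $C,c$ denote constants that depend on $t$ and on universal constants, while $C_n,c_n$ depend only on $n$ and $N$. None of them depends on $\e$ or $\eta$.

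A rigid motion is an affine map $a$ with $Ea=0$. We use the classical Korn inequalities in $L^2$, and the inequality
\begin{equation}\label{PK}
\min_{a\text{ rigid}}\int_Q|u-a|^p\le C_nr^p\int_Q|Eu|^p,\qquad p=1,2,
\end{equation}
on a cube $Q$ of side $r$ (see \cite{Te} for $p=1$). We also need its version for functions with jumps. It is the Poincar\'e inequality of \cite{DCL} for the gradient, and a theorem of Chambolle, Conti and Francfort \cite{CCF} for the symmetric gradient.

\begin{theorem}[\cite{DCL,CCF}]\label{CCFthm}
Let $Q$ be a cube of side $r$, let $w\in SBV(Q,\R^N)$ have jump set $\Sigma_w$, and let $Ew$ be formed from the approximate gradient. There are a rigid motion $a$ and a set $G\subset Q$ such that
\[
|Q\setminus G|\le C_nr\,\Hn(\Sigma_w),\qquad\int_G|w-a|^2\le C_nr^2\int_Q|Ew|^2.
\]
\end{theorem}

\subsection{The quantities $\Theta_r$, $P_r$ and $D_r$}
Write $j$ for the integrand in \eqref{J}, and
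\[
S_\e(v,B)=\int_B\Big\{\e|\nabla v|^2+\frac{W(v)}\e\Big\}dx
\]
for the surface part. We define
\[
\Theta_r=\frac{J_\e(u,v,B_r)}{r^{n-1}},\quad
P_r=\frac1{r^{n-1}}\int_{B_r\cap\{v<t\}}|\nabla v|,\quad
D_r=\frac1{|B_r|}\int_{B_r}(1-v).
\]
Since $W\ge c$ on $[0,t]$ and $W\ge cW_0$ on $[0,1]$, the inequalities of Young and Jensen give
\begin{equation}\label{basic}
P_r\le C\Theta_r,\qquad W_0(1-D_r)\le C\,\frac\e r\,\Theta_r.
\end{equation}
Our aim is the following discrete inequality. It allows $r<\e$.

\begin{lemma}\label{decay}
There are $\tau\in(0,\frac18)$, $\sigma>0$ and $C_1\ge1$, depending on $t$ and universal constants, such that the following holds. If $(u,v)$ is an $M$-minimizer in $B_r$ with $r\le1$ and $0<\eta\le\min\{\e,1\}$, and if $P_r\le\sigma$ and $D_r\le\sigma$, then
\begin{equation}\label{discrete}
\Theta_{\tau r}\le\max\Big\{\frac12\Theta_r,\ C_1Mr\Big\}.
\end{equation}
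\end{lemma}

The pair $(r^{-1/2}u(rx),v(rx))$ is an $Mr$-minimizer of $J_{\e/r}$ in $B_1$ with the same $\eta$, and the three quantities are invariant under this scaling. So we may take $r=1$, with $\e>0$ arbitrary and $0<\eta\le\min\{\e,1\}$.

The next three steps do not use minimality. In them we write $\Theta=\Theta_1$ and assume
\begin{equation}\label{small}
P_1\le\kappa^{n-1},\qquad|\{v<t\}\cap B_1|\le\frac12|B_1|,
\end{equation}
where $0<\kappa\le c$ is small.

\subsection{The exceptional set $\omega$}
Let $\beta$ equal $1$ on $[0,t/2]$, equal $0$ on $[t,1]$, and be affine in between. Let $z=\varphi\,\beta(v)$, where $\varphi\in C_c^\infty(B_1,[0,1])$ is a fixed function equal to $1$ in $B_{7/8}$. Since $\beta(v)$ vanishes on half of $B_1$, the Poincar\'e inequality gives
\begin{equation}\label{z}
\int|\nabla z|\le CP_1,\qquad\e\int|\nabla z|^2\le C\Theta.
\end{equation}
Consider the Riesz potential
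\[
Z(x)=\int_{\R^n}\frac{|\nabla z(y)|}{|x-y|^{n-1}}\,dy.
\]
It is lower semicontinuous and tends to $0$ at infinity. The representation formula for $z$, the weak type estimate for Riesz potentials and the $L^2$ bound for the Riesz transforms (see \cite[Chapter V]{St}) give
\begin{equation}\label{Z1}
\begin{gathered}
z\le C_nZ\ \text{ a.e.},\qquad|\{Z>s\}|\le C_n\Big(\frac{\|\nabla z\|_{L^1}}s\Big)^{\frac n{n-1}},\\
\|\nabla Z\|_{L^2}\le C_n\|\nabla z\|_{L^2}.
\end{gathered}
\end{equation}
The average of $|\cdot-y|^{1-n}$ over any ball centered at $x$ is at most $C_n|x-y|^{1-n}$. Therefore, for all $x$ and $r$,
\begin{equation}\label{Z2}
r^{1-n}\int_{B_r(x)}|\nabla z|+r^{-n}\int_{B_r(x)}z\le C_nZ(x).
\end{equation}

Let $s_0=s_0(n,N)$ be a small constant, fixed in the next step, and set
\[
\omega=\{Z>s_0\},\quad\omega'=\{Z>s_0/2\},\quad\zeta=\min\{1,(2Z/s_0-1)^+\}.
\]
The two sets are open and bounded, $\zeta=1$ on $\omega$, and $\zeta=0$ outside $\omega'$. By \eqref{basic} and \eqref{small}--\eqref{Z1},
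\begin{equation}\label{omega}
|\omega'|\le CP_1^{\frac n{n-1}}\le C\min\{\kappa^n,\kappa\Theta\}.
\end{equation}
The Faber-Krahn inequality $\int\zeta^2\le C_n|\omega'|^{2/n}\int|\nabla\zeta|^2$ then yields
\begin{equation}\label{zeta}
\e\int\Big\{|\nabla\zeta|^2+\frac{\zeta^2}{\kappa^2}\Big\}\le C\Theta.
\end{equation}

\subsection{A displacement $\hat u$ without cracks}
We redefine $u$ in $\omega$ by gluing rigid motions over a Whitney covering. Constructions of this type are familiar from Lipschitz truncation and, for cracks, from \cite{CCI}.

\begin{lemma}\label{trunc}
There is $f\in H^1_0(B_1,\R^N)$, vanishing outside $\omega$, such that $\hat u=u-f$ satisfies
\begin{gather}
\int_{B_{3/4}}|E\hat u|^2\le C\Theta,\label{f1}\\
\eta\int\Big\{|\nabla f|^2+\frac{|f|^2}{\kappa^2}\Big\}\le C\Theta,\label{f2}\\
\sqrt{\frac\eta\e}\int|f|\le C\kappa\Theta.\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
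Take a Whitney decomposition of $\omega$, and let $Q_i$, of side $r_i$, be its cubes dilated by $9/8$. These lie in $\omega$, have bounded overlap, are at distance at most $C_nr_i$ from $\R^n\setminus\omega$, and have comparable sides when they meet. Let $\phi_i$ be a partition of unity on $\omega$, supported in the $17/16$-dilates, with $|\nabla\phi_i|\le C_n/r_i$. If the supports of $\phi_i$ and $\phi_k$ meet, then $|Q_i\cap Q_k|\ge c_nr_i^n$. By \eqref{omega}, $r_i\le C\kappa$. We keep only the cubes that meet $B_{3/4}$. They lie in $B_{7/8}$, where $\{z<1\}=\{v>t/2\}$. Put
\[
e_i=\int_{Q_i\cap\{v>t/2\}}|Eu|^2,\qquad\text{so that}\quad\sum_ie_i\le C\Theta.
\]

Applying \eqref{Z2} at a point outside $\omega$ nearest to $Q_i$, we find
\[
\int_{Q_i}|\nabla z|\le C_ns_0r_i^{n-1},\qquad\int_{Q_i}z\le C_ns_0r_i^n.
\]
Since $|u||\nabla z|\in L^1$, the coarea formula provides $l\in(\frac12,1)$ such that $\{z<l\}$ has perimeter at most $C_ns_0r_i^{n-1}$ in $Q_i$ and $u$ is integrable on its reduced boundary. Then $u\chi_{\{z<l\}}\in SBV(Q_i)$. We apply Theorem \ref{CCFthm} to it and remove $\{z\ge l\}$ from the resulting set. This gives a rigid motion $a_i$ and $G_i\subset Q_i$ with
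\begin{equation}\label{ai}
|Q_i\setminus G_i|\le C_ns_0r_i^n,\qquad\int_{G_i}|u-a_i|^2\le C_nr_i^2e_i.
\end{equation}
Fix $s_0$ so small that $z<1$ a.e.\ outside $\omega$, and that $|G_i\cap G_k|\ge c_nr_i^n$ whenever the supports of $\phi_i$ and $\phi_k$ meet, including $i=k$.

The supremum of an affine map over a cube is controlled by the mean of its modulus over any subset of comparable measure. For such $i,k$, \eqref{ai} therefore gives
\begin{equation}\label{aik}
\int_{Q_k}|a_i-a_k|^2\le C_nr_k^2(e_i+e_k).
\end{equation}
Comparing $a_i$ on $G_i$ with the rigid motions from \eqref{PK}, we get in the same way
\begin{align}
\int_{Q_i}|u-a_i|^2&\le C_nr_i^2\int_{Q_i}|Eu|^2,\label{L2}\\
\int_{Q_i}|u-a_i|&\le C_nr_i\Big(\int_{Q_i}|Eu|+|Q_i|^{1/2}e_i^{1/2}\Big).\label{L1}
\end{align}

Define $f=\sum_i\phi_i(u-a_i)$. By \eqref{L2} and Korn's inequality, the $i$-th term has Dirichlet integral at most $C_n\int_{Q_i}|Eu|^2$. So the series converges in $H_0^1(B_1)$, and \eqref{f2} follows from \eqref{L2}, $r_i\le C\kappa$ and $\eta|Eu|^2\le Cj$.

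Almost everywhere in $B_{3/4}\setminus\omega$ we have $E\hat u=Eu$ and $v>t/2$. In $B_{3/4}\cap\omega$ we have $\hat u=\sum\phi_ia_i$, and hence, on the support of $\phi_k$,
\[
|E\hat u|\le\sum_i|\nabla\phi_i||a_i-a_k|.
\]
Now \eqref{aik} gives \eqref{f1}.

Finally, summing \eqref{L1} and using the Cauchy-Schwarz inequality,
\[
\int|f|\le C\kappa\Big(\int_{B_1\cap\{v\le t/2\}}|Eu|+|\omega|^{1/2}\Theta^{1/2}\Big).
\]
On $\{v\le t/2\}$ we have $\sqrt{\eta/\e}\,|Eu|\le\eta|Eu|^2+1/\e\le Cj$. Also $\eta\le\e$ and $|\omega|\le C\Theta$. This proves \eqref{f3}.
\end{proof}

\subsection{The competitors $(u_\rho,v_\rho)$ and integration in $\rho$}
We now join $\hat u$ to $u$ across a broken layer.

\begin{lemma}\label{cut}
Let $\frac12\le\rho_1<\rho_2\le\frac34$ with $\rho_2-\rho_1\ge8\kappa$. There is a pair $(u^*,v^*)\in H^1(B_1,\R^N)\times H^1(B_1,[0,1])$, equal to $(\hat u,v)$ in $B_{\rho_1}$ and to $(u,v)$ outside $B_{\rho_2}$, such that
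\[
J_\e(u^*,v^*,B_{\rho_2}\setminus B_{\rho_1})\le\int_{B_{\rho_2}\setminus B_{\rho_1}}\big\{j+2q(E\hat u)\big\}+\frac{C\kappa}{\rho_2-\rho_1}\,\Theta.
\]
\end{lemma}

\begin{proof}
Define the width of the layer by
\[
d(x)=\min\{\e+b(x),\kappa\},\qquad b=\sqrt{\eta\e}\,|f|.
\]
For each $\rho\in I=[\rho_1+2\kappa,\rho_2-2\kappa]$ let
\[
s_\rho(x)=\frac{|x|-\rho}{d(x)},\qquad L_\rho=\{|s_\rho|<2\}\subset B_{\rho_2}\setminus B_{\rho_1}.
\]
Fix smooth $\Phi,\Psi:\R\to[0,1]$ with $\Phi=0$ on $(-\infty,-1]$, $\Phi=1$ on $[1,\infty)$, $\Psi=1$ on $[-1,1]$ and $\Psi=0$ outside $(-2,2)$. Set
\[
u_\rho=\hat u+\Phi(s_\rho)f,\qquad v_\rho=\min\{v,\,1-\zeta\,\Psi(s_\rho)\}.
\]
This pair equals $(\hat u,v)$ on $\{s_\rho\le-2\}\supset B_{\rho_1}$. It equals $(u,v)$ on $\{s_\rho\ge2\}\supset B_1\setminus B_{\rho_2}$. Outside $L_\rho$ its energy density is thus at most $j+2q(E\hat u)$.

In $L_\rho$ there are two cases. Where $\e+b<\kappa$, we have
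\[
|\nabla s_\rho|\le\frac{1+2|\nabla b|}{\e+b},\qquad\eta|f|^2+\e\zeta^2\le\frac{(\e+b)^2}\e\chi_{\omega'},\qquad\frac{|\nabla b|^2}\e\le\eta|\nabla f|^2.
\]
Elsewhere $|\nabla s_\rho|=1/\kappa$ almost everywhere. In both cases
\begin{equation}\label{grad}
(\eta|f|^2+\e\zeta^2)|\nabla s_\rho|^2\le C\Big(\frac{\chi_{\omega'}}\e+\eta|\nabla f|^2+\frac{\eta|f|^2+\e\zeta^2}{\kappa^2}\Big).
\end{equation}
In particular $u_\rho\in H^1$. Next,
\[
|Eu_\rho|\le|E\hat u|+|Eu|+|f||\Phi'(s_\rho)||\nabla s_\rho|.
\]
We have $g(v_\rho)\le g(v)$ everywhere, and $v_\rho=0$ wherever the last term is nonzero. Moreover
\[
|\nabla v_\rho|\le|\nabla v|+|\nabla\zeta|+C\zeta|\nabla s_\rho|,\qquad W(v_\rho)\le W(v)+C\chi_{\omega'}.
\]
By \eqref{grad}, the energy density of $(u_\rho,v_\rho)$ in $L_\rho$ is therefore at most $C(\Gamma+\chi_{\omega'}/\e)$, where
\[
\Gamma=j+|E\hat u|^2+\eta|\nabla f|^2+\e|\nabla\zeta|^2+\frac{\eta|f|^2+\e\zeta^2}{\kappa^2}.
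\]
This function does not depend on $\rho$, and $\int_{B_{3/4}}\Gamma\le C\Theta$ by \eqref{zeta}--\eqref{f2}.

A point $x$ belongs to $L_\rho$ only for $\rho$ in an interval of length $4d(x)$. We integrate in $\rho$, and use $d\le\kappa$ for the first term and $d\le\e+b$ for the second:
\begin{align*}
\int_IJ_\e(u_\rho,v_\rho,L_\rho)\,d\rho&\le C\int_{B_{3/4}}d(x)\Big(\Gamma+\frac{\chi_{\omega'}}\e\Big)dx\\
&\le C\Big(\kappa\Theta+|\omega'|+\sqrt{\frac\eta\e}\int|f|\Big)\le C\kappa\Theta.
\end{align*}
The last inequality follows from \eqref{omega} and \eqref{f3}. Since $|I|\ge(\rho_2-\rho_1)/2$, some $\rho\in I$ gives the required pair.
\end{proof}

\begin{remark}
For a layer of constant width $d$, the same estimates produce the terms $(\kappa^2/d+\kappa d/\e)\Theta$. Their sum is at least $\kappa^{3/2}\e^{-1/2}\Theta$ for every $d$, which is of no use as $\e\to0$.
\end{remark}

\subsection{Decay of the surface energy}
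The deficit of $v$ in a ball $B$ is the difference between $S_\e(v,B)$ and the minimum of $S_\e(\cdot,B)$ among $[0,1]$-valued functions with the same trace. It does not increase when the ball shrinks. We write $S_\e^0$ for the energy with $W_0$ in place of $W$, and treat it first. Note that $W_0$ is decreasing.

\begin{lemma}\label{convex}
Suppose that $S_\e^0(v,B_{1/4})\le A$ and that the deficit of $v$ for $S^0_\e$ in $B_{1/4}$ is at most $\theta A$, with $\theta\le1$. Then for $\tau<1/8$,
\[
S_\e^0(v,B_\tau)\le C_n\big(\tau^n+\tau^{-2}\theta^{1/2}\big)A.
\]
\end{lemma}

\begin{proof}
By uniform approximation on $[0,1]$ we may assume that $W_0$ is a smooth, Lipschitz, convex function on $\R$ that vanishes on $[1,\infty)$. Let $\bar v$ minimize $S^0_\e(\cdot,B_{1/4})$ in $v+H^1_0$. It takes values in $[0,1]$ and solves $2\e^2\Delta\bar v=W_0'(\bar v)$. Both $|\nabla\bar v|^2$ and $W_0(\bar v)$ are then subharmonic, so
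\[
S_\e^0(\bar v,B_{2\tau})\le(8\tau)^nA.
\]
By convexity, $\e\int_{B_{1/4}}|\nabla(v-\bar v)|^2\le\theta A$. This gives the bound for the gradient term.

For the potential term let $v'=v+\phi(\bar v-v)$, where $\phi$ is a standard cutoff between $B_\tau$ and $B_{2\tau}$. The Poincar\'e inequality in $B_{1/4}$ gives $\e\int|\nabla(v'-v)|^2\le C_n\tau^{-2}\theta A$. Using convexity again,
\begin{align*}
-\theta A&\le S_\e^0(v',B_{1/4})-S_\e^0(v,B_{1/4})\\
&\le C_n\tau^{-2}\theta^{1/2}A+\frac1\e\int\phi\,\big(W_0(\bar v)-W_0(v)\big),
\end{align*}
and the lemma follows.
\end{proof}

\begin{lemma}\label{surface}
Let $\e_k,A_k>0$, and let $v_k\to1$ in measure in $B_{1/2}$. Suppose that $S_{\e_k}(v_k,B_{1/2})\le A_k$ and that the deficit of $v_k$ in $B_{1/2}$ is $o(A_k)$. Then for $\tau<1/8$,
\[
\limsup_{k\to\infty}A_k^{-1}S_{\e_k}(v_k,B_\tau)\le C_n\tau^n.
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Fix $\gamma\in(0,\frac14)$. Let $l$ be the first point at which $W$ takes a given small positive value. If that value is small enough, then
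\[
W\ge W(l)\ \text{ on }[0,l],\qquad|W-W_0|\le\gamma W_0\ \text{ on }[l,1].
\]
The surface energy density of $\tilde v=\max\{v,l\}$ is pointwise at most that of $v$.

Let $V=|\{v<l\}\cap B_{1/2}|$. Clearly $V\le\e A/W(l)$. The function $y=(\frac{1+l}2-v)^+$ vanishes outside a set of measure $o(1)$. The Sobolev-Poincar\'e and H\"older inequalities give $\int y^2\le o(1)\int|\nabla y|^2$ in $B_{1/2}$. Hence $\e V\le\vartheta^2A$ for some positive $\vartheta=\vartheta_k\to0$. With $d=\min\{\e,\vartheta\}$, the two bounds on $V$ imply
\[
\Big(\frac\e d+\frac d\e\Big)V=o(A).
\]

For every $\rho\in(\frac14,\frac38)$ consider
\[
v^\rho=\max\Big\{v,\ l-\frac{(|x|-\rho)^+}d\Big\}.
\]
It equals $\tilde v$ in $B_\rho$. Outside $B_\rho$ it differs from $v$ only on a set $T_\rho\subset\{v<l\}\cap B_{\rho+d}\setminus B_\rho$, where its energy density is at most $\e/d^2+C/\e$. Integrating in $\rho$,
\[
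\int_{1/4}^{3/8}S_\e(v^\rho,T_\rho)\,d\rho\le C\Big(\frac\e d+\frac d\e\Big)V=o(A).
\]
So for some $\rho$ the energy of $v^\rho$ in $B_{1/2}\setminus B_{1/4}$ exceeds that of $v$ by at most $o(A)$. As the deficit of $v$ is $o(A)$, we conclude that
\begin{equation}\label{vprime}
S_\e(v,B_{1/4})\le S_\e(v',B_{1/4})+o(A)
\end{equation}
uniformly over all $[0,1]$-valued $v'$ equal to $\tilde v$ on $\partial B_{1/4}$.

The choice $v'=\tilde v$ and the pointwise ordering of the densities give $S_\e(v,B_\tau)\le S_\e(\tilde v,B_\tau)+o(A)$. Next let $v'$ minimize $S_\e^0(\cdot,B_{1/4})$. Then $v'\ge l$ by truncation, and $S_\e^0(v',B_{1/4})\le S_\e^0(\tilde v,B_{1/4})\le2A$. By \eqref{vprime} and the choice of $l$, the deficit of $\tilde v$ for $S_\e^0$ is at most $4\gamma A+o(A)$. Lemma \ref{convex} now gives
\[
\limsup A^{-1}S_\e(v,B_\tau)\le C_n(\tau^n+\tau^{-2}\gamma^{1/2}),
\]
and we let $\gamma\to0$.
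\end{proof}

\subsection{The discrete inequality}
We prove Lemma \ref{decay}. Consider $M_k$-minimizers $(u_k,v_k)$ in $B_1$, with parameters $0<\eta_k\le\min\{\e_k,1\}$ and energies $A_k=J_{\e_k}(u_k,v_k,B_1)>0$, for which
\begin{equation}\label{seq}
P_1\to0,\qquad D_1\to0,\qquad M_k/A_k\to0.
\end{equation}
We claim that there is a universal $C_0$ such that, along a subsequence,
\begin{equation}\label{claim}
\limsup_{k\to\infty}A_k^{-1}J_{\e_k}(u_k,v_k,B_\tau)\le C_0\tau^n\quad\text{for all }\tau<1/8.
\end{equation}

Condition \eqref{small} holds with $\kappa=\kappa_k\to0$. Let $\hat u_k$ be given by Lemma \ref{trunc}. By \eqref{f1} and Korn's inequality there are rigid motions $a_k$ such that, along a subsequence,
\[
U_k=A_k^{-1/2}(\hat u_k-a_k)\to U
\]
weakly in $H^1(B_{3/4})$ and strongly in $L^2(B_{3/4})$. We may also assume that $1+\eta_k\to\alpha$, and that $A_k^{-1}(j_k+|E\hat u_k|^2)\,dx$ converges weakly to a finite measure $\lambda$ on $\overline B_{3/4}$. Fix $\rho\in(\frac12,\frac34)$ with $\lambda(\partial B_\rho)=0$.

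The fields
\[
\xi_k=A_k^{-1/2}\big(\eta_k+g(v_k)\big)^{1/2}Eu_k
\]
satisfy $\int_{B_1}q(\xi_k)\le1$. They agree with $(\eta_k+g(v_k))^{1/2}EU_k$ outside $\omega_k$. Since $|\omega_k|\to0$ and $v_k\to1$ in measure, $\xi_k\rightharpoonup\sqrt\alpha\,EU$ in $L^2(B_{3/4})$.

Let $\bar U$ minimize $\int_{B_\rho}q(E\,\cdot)$ among maps equal to $U$ outside $B_\rho$. Let $\bar v_k$ minimize $S_{\e_k}(\cdot,B_\rho)$ among $[0,1]$-valued functions equal to $v_k$ outside $B_\rho$, and let $\theta_kA_k$ be the deficit of $v_k$ in $B_\rho$. Take a small $\ell>0$ and a cutoff $\phi$ between $B_\rho$ and $B_{\rho+\ell}$. We define a competitor by
\[
u_k'=\hat u_k+A_k^{1/2}\phi\,(\bar U-U_k),\qquad v_k'=\bar v_k\qquad\text{in }B_{\rho+\ell}.
\]
Outside this ball we use the pair from Lemma \ref{cut} with $\rho_1=\rho+\ell$ and $\rho_2=\rho+2\ell$. In $B_{\rho+\ell}\setminus B_\rho$,
\[
A_k^{-1/2}|Eu_k'|\le|EU_k|+|EU|+|\nabla\phi||U-U_k|,
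\]
and the last term tends to $0$ in $L^2$. Together with Lemma \ref{cut} this gives
\[
\limsup_{k\to\infty}A_k^{-1}J_{\e_k}(u_k',v_k',B_{\rho+2\ell}\setminus B_\rho)\le C\lambda(\overline B_{\rho+2\ell}\setminus B_\rho).
\]
In $B_\rho$ the elastic energy density of the competitor is at most $(1+\eta_k)A_kq(E\bar U)$. We use $M_k$-minimality, divide by $A_k$, and let first $k\to\infty$ and then $\ell\to0$. The result is the first inequality in
\begin{align*}
\limsup_{k\to\infty}\Big(\int_{B_\rho}q(\xi_k)+\theta_k\Big)&\le\alpha\int_{B_\rho}q(E\bar U)\\
&\le\alpha\int_{B_\rho}q(EU)\le\liminf_{k\to\infty}\int_{B_\rho}q(\xi_k).
\end{align*}
Equality must hold throughout. Thus $\theta_k\to0$, $U=\bar U$, and $\xi_k\to\sqrt\alpha\,EU$ strongly in $L^2(B_\rho)$.

The map $U$ solves an elliptic system with constant coefficients in $B_\rho$, and $\int_{B_\rho}q(EU)\le1$. By Korn's inequality and interior estimates, $|EU|$ is universally bounded in $B_{1/4}$. This proves \eqref{claim} for the elastic part. Lemma \ref{surface} proves it for the surface part.

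Now fix $\tau<1/8$ with $C_0\tau\le1/4$. There is $\sigma>0$ such that $P_1\le\sigma$, $D_1\le\sigma$ and $M\le\sigma\Theta_1$ imply $\Theta_\tau\le\Theta_1/2$, since otherwise some sequence would satisfy \eqref{seq} and violate \eqref{claim}. If instead $M>\sigma\Theta_1$, then $\Theta_\tau\le\tau^{1-n}\Theta_1\le C_1M$ with $C_1=\tau^{1-n}/\sigma$. Lemma \ref{decay} is proved.

\subsection{Iteration past the scale $\e$}
Take $t=1/2$ and $0<\eta\le\e\le r\le1$. We show that, for all $\delta_0$ small depending on $h$,
\begin{equation}\label{clear}
\max\{\Theta_r,C_1Mr\}\le\delta_0\ \Longrightarrow\ v(0)>1-h\ \text{ and }\ \sup_{s\le r}\Theta_s\le\tau^{1-n}\delta_0.
\end{equation}
Theorem \ref{main1} then follows with $\delta=\delta_0/C_1$.

Let $r_i=\tau^ir$, and suppose that $\Theta_{r_i}\le\delta_0$ for $i\le k$. For those $i\le k$ with $r_i\ge\e$, which include $i=0$, \eqref{basic} gives $D_{r_i}\le1-W_0^{-1}(C\delta_0)$. For all $i\le k$ the Poincar\'e inequality gives
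\[
|D_{r_{i+1}}-D_{r_i}|\le C\Big(r_i^{2-n}\int_{B_{r_i}}|\nabla v|^2\Big)^{1/2}\le C\Big(\frac{\delta_0r_i}\e\Big)^{1/2}.
\]
If $r_k<\e$, we sum this from the last index with $r_i\ge\e$, for which $r_i<\e/\tau$. In either case
\[
D_{r_k}\le\gamma(\delta_0):=1-W_0^{-1}(C\delta_0)+C\delta_0^{1/2},
\]
and $\gamma(\delta_0)\to0$ as $\delta_0\to0$. Also $P_{r_k}\le C\delta_0$. For small $\delta_0$, Lemma \ref{decay} applies in $B_{r_k}$ and gives $\Theta_{r_{k+1}}\le\delta_0$.

By induction these bounds hold for all $k$. Hence $\Theta_s\le\tau^{1-n}\delta_0$ and $D_s\le\tau^{-n}\gamma(\delta_0)$ for all $s\le r$. This proves \eqref{clear} as soon as $\tau^{-n}\gamma(\delta_0)<h$.\qed

\section{Proof of Theorems \ref{main2} and \ref{main3}}\label{sec3}
We begin with the sufficient condition for \eqref{upper} stated in the Introduction.

\begin{lemma}\label{lemupper}
Let $(u,v)$ be an $M$-minimizer in $B_{2r}$, with $4\e\le r\le1$ and $\eta\|u\|^2_{L^\infty(B_{2r})}\le L\e$. Then
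\[
J_\e(u,v,B_r)\le C(1+L+M)r^{n-1}
\]
with $C$ universal.
\end{lemma}

\begin{proof}
Let $s=(|x|-r)/\e$ and $\psi=\frac\pi2(s-1)$. Define
\[
(u',v')=\begin{cases}
(0,\ \min\{1,1-s\})&\text{if }s\le1,\\
(u\sin\psi,\ 0)&\text{if }1\le s\le2,\\
(u,\ \min\{v,s-2\})&\text{if }s\ge2.
\end{cases}
\]
In the middle region, the Cauchy-Schwarz inequality gives
\[
q(Eu')\le\Big(q(Eu)^{1/2}\sin\psi+\frac{C|u|}\e\cos\psi\Big)^2\le q(Eu)+\frac{C|u|^2}{\e^2}.
\]
So the energy density of $(u',v')$ vanishes in $B_r$, is at most $j+C(1+L)/\e$ for $0\le s\le3$, and equals $j$ for $s>3$. The shell $\{0\le s\le3\}$ has volume at most $C\e r^{n-1}$, and the lemma follows from $M$-minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The upper bound follows from \eqref{upper}, because $W\ge c$ on $[0,t]$. For the lower bound, let $\delta_1$ be the constant of Theorem \ref{main1} for the given $h$. Let $\tau,\sigma,C_1$ be those of Lemma \ref{decay} for the given $t$. Fix $k$ with $2^{-k}\Lambda<\delta_1$.

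Suppose that $|\{v\le t\}\cap B_r|<\delta\e r^{n-1}$. By the Cauchy-Schwarz inequality and \eqref{basic},
\[
P_r\le(\delta\Lambda)^{1/2},\qquad W_0(1-D_r)\le C\Lambda/R_0.
\]
For $r_i=\tau^ir$ with $i\le k$, we have $P_{r_i}\le\tau^{-kn}P_r$ and $D_{r_i}\le\tau^{-kn}D_r$. Choose $\delta$ small and $R_0\ge\tau^{-k}$ large, so that all these numbers are at most $\sigma$ and $C_1\delta<\delta_1$. Applying \eqref{discrete} $k$ times,
\[
\Theta_{r_k}\le\max\{2^{-k}\Lambda,\ C_1Mr\}<\delta_1.
\]
Since $r_k\ge\e$, this contradicts Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The energies are bounded on compact subsets of $\Omega$, since they converge weakly.

(a) Suppose that $v_k(x_k)\le t$ and $x_k\to x\in\Omega$ along a subsequence. Theorem \ref{main1} with $h=1-t$ gives
\begin{equation}\label{mu}
\mu(\overline B_r(x))\ge\delta r^{n-1}\quad\text{for all small }r,
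\end{equation}
so $x\in K$.

Conversely, suppose that $x\in\Omega$ is not a limit of points $x_k\in\{v_k\le t\}$. Then there is a ball $B_r(x)\subset\subset\Omega$, with $r\le1$, in which $v_k>t$ along a subsequence. Center all quantities at $x$ and put $r_i=\tau^ir$. For each fixed $i$ we have $P_{r_i}=0$, and $D_{r_i}\to0$ as $k\to\infty$ by \eqref{basic}. Lemma \ref{decay} gives
\[
\Theta_{r_i}\le2^{-i}(\Theta_r+2C_1Mr)
\]
for $k$ large depending on $i$. Hence $r_i^{1-n}\mu(B_{r_i}(x))\to0$, and $x\notin K$.

(b) A limit set in the sense of (a) is closed. By (a) with $t=1/2$, \eqref{mu} holds at every point of $K$ with a universal $\delta$. The standard density theorem \cite[Theorem 2.56]{AFP} gives $\Hn\llcorner K\le C\mu$.

(c) Let $x\notin K$, and let $\delta_0$ be as in \eqref{clear} for $h=1/2$. Choose $r$ small with $\mu(\overline B_{2r}(x))<\delta_0r^{n-1}$ and $C_1Mr\le\delta_0$. For large $k$, \eqref{clear} applies at every center $y\in B_r(x)$. Thus $v_k>1/2$ in $B_r(x)$, and
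\[
\int_{B_s(y)}|Eu_k|^2\le Cs^{n-1}\quad\text{whenever }B_s(y)\subset B_r(x).
\]
By Korn's inequality, the $L^2$ mean oscillation of $\nabla u_k$ on $B_s(y)$ is at most $Cs^{-1/2}$. Let $a_k$ be the rigid motion in Korn's inequality on $B_r(x)$. Summing over dyadic radii, we get $\int_{B_s(y)}|\nabla(u_k-a_k)|^2\le Cs^{n-1}$ for $y\in B_{r/2}(x)$ and $s\le r/2$. Morrey's theorem gives the $C^{1/2}$ bound.

(d) We have $\mu\ge c\,\Hn\llcorner\Sigma$, and $\Sigma$ has positive upper density at $\Hn$-almost all of its points. As $K$ is closed, it contains the support of $\Hn\llcorner\Sigma$. Conversely let $x\in K$, and take $x_k\to x$ with $v_k(x_k)\le1/2$. For a fixed small $r$, \eqref{upper} holds in $B_r(x_k)$ with $\Lambda$ independent of $k$. By Theorem \ref{main2}, $S_{\e_k}(v_k,B_r(x_k))$ stays bounded away from zero. Hence $\Hn(\Sigma\cap B_{2r}(x))>0$.
\end{proof}

We end with the linear potential, for which the small parameter $h$ can be dispensed with. Used in place of Theorem \ref{main1} in the proof of (a), the next lemma shows that the whole damaged region $\{v_k<1\}$ converges to $K$.

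\begin{lemma}\label{AT1}
Let $g=v^2$ and $W=1-v$. Let $(u,v)$ be a $0$-minimizer in $B_r$, with $0<\eta\le\e$ and $2\e\le r\le1$. If $v(0)<1$, then $J_\e(u,v,B_r)\ge\delta r^{n-1}$ with $\delta$ universal.
\end{lemma}

\begin{proof}
Suppose that $\Theta_r<\delta$, with $\delta$ small. Apply \eqref{clear} with $h=1/(64n)$ in $B_{r/2}(y)$ for every $y\in B_\e$, and rescale so that $\e=1$. Then $1-v<h$ in $B_1$, and $J_1(u,v,B_s(y))\le C\delta s^{n-1}$ for $y\in B_1$ and $s\le1$. By Morrey's theorem, $v$ is universally bounded in $C^{1/2}(B_1)$. So $u$ solves a linear elliptic system with H\"older coefficients. Korn's inequality and the Schauder estimates give $q(Eu)\le C\delta\le1/4$ in $B_{1/2}$.

In the open set $O=\{v<1\}\cap B_{1/2}$ we then have
\[
2\Delta v=2v\,q(Eu)-1\le-\frac12.
\]
Thus $1-v-|x|^2/(8n)$ is subharmonic in $O$, nonpositive on $\partial O$, and positive at the origin. This contradicts the maximum principle.
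\end{proof}

\end{document}
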